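\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\tC}{\widetilde{C}}
\DeclareMathOperator{\Cliff}{Cliff}

\begin{document}

\title[Rational cuspidal curves in any characteristic]
{Rational cuspidal plane curves are free or nearly free in any characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a rational cuspidal plane curve over an arbitrary algebraically closed field is free or nearly free. More generally, the freeness defect of an irreducible plane curve is at most the Euler number of its complement, a fact recently proved over $\C$ by X.~Zhang. For non-hyperelliptic curves of genus $g\geq 4$ we lower this bound by the larger of the Clifford index and $\lfloor (g-2)/3\rfloor$, which improves Zhang's theorem over $\C$ as well.
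\end{abstract}

\maketitle

\section{Introduction}

An irreducible plane curve is rational cuspidal if its normalization is a bijective map from $\PP^1$. Dimca and Sticlaru conjectured in \cite{DStRIMS} that every such complex curve is free or nearly free, and proved this when the degree is even or a prime power. In \cite{DSt} they settled many other cases, including all degrees up to $34$. The conjecture was then proved by Zhang \cite{Zh}, who showed that the freeness defect of an irreducible complex plane curve is at most the Euler number of its complement.

All these proofs go through Walther's theorem \cite{Wa}, and hence through the Hodge theory of the Milnor fiber. In this note we replace it by an algebraic argument, which works in every characteristic and gives a stronger inequality.

Let $\kk$ be an algebraically closed field of characteristic $p\geq 0$, let $S=\kk[x,y,z]$, and let $C:f=0$ be a reduced and irreducible curve of degree $d\geq 2$ in $\PP^2$. Set $J_f=(f,f_x,f_y,f_z)$ and $N(f)=J_f^{\rm sat}/J_f$. The {\it freeness defect} of $C$ is
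$$\nu(C)=\max_j\dim N(f)_j.$$
The curve is {\it free} if $\nu(C)=0$ and {\it nearly free} if $\nu(C)=1$. Let $D(f)$ be the module of derivations $\theta$ of $S$ with $\theta(f)\in(f)$, graded by the degree of the coefficients. We denote by $mdr(f)$ the least degree of an element of $D(f)$ which is not a multiple of the Euler derivation. If $d\neq 0$ in $\kk$, these are the usual notions. The total Tjurina number $\tau(C)$ is the length of the scheme defined by $J_f$.

Let $\tC$ be the normalization of $C$, let $g$ be its genus, and let $n_q$ be the number of branches at a singular point $q$. The Euler number of $U=\PP^2\setminus C$ is
$$E(U)=1+2g+\sum_q(n_q-1).$$
Our main results hold with no restriction on $p$.

\begin{thm}\label{thmA}
A rational cuspidal curve $C:f=0$ of degree $d$ over $\kk$ is free or nearly free. Moreover, $r=mdr(f)$ satisfies $r\leq d/2$ and
$$\tau(C)=(d-1)^2-r(d-1-r)-\nu(C).$$
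\end{thm}

\begin{thm}\label{thmB}
Let $C$ be an irreducible plane curve over $\kk$.
\begin{itemize}
\item[i)] One has $\nu(C)\leq E(U)$.
\item[ii)] If $g\geq 4$ and $\tC$ is not hyperelliptic, then
$$\nu(C)\leq E(U)-\max\Big\{\Cliff(\tC),\ \Big\lfloor\frac{g-2}{3}\Big\rfloor\Big\}.$$
\end{itemize}
\end{thm}

Here the Clifford index $\Cliff(\tC)$ is the minimum of $g+1-h^0-h^1$ over the line bundles on $\tC$ with $h^0\geq 2$ and $h^1\geq 2$. In case ii) it is positive by Clifford's theorem. It is at most $(g-1)/2$, because $\tC$ carries a pencil of degree $\lfloor (g+3)/2\rfloor$, see \cite{KL}.

\begin{rk}
A complex rational cuspidal curve has at most four cusps \cite{KP}. For $p>0$ and a polynomial $\varphi$ with $\varphi'\neq 0$, the closure of the affine curve $(y+x^n)^p=\varphi(x)$ is rational cuspidal, with a cusp over each root of $\varphi'$. So the curves in Theorem \ref{thmA} need not have equisingular lifts to characteristic zero.
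\end{rk}

\begin{cor}\label{corA}
If $\nu(C)=E(U)$, then $g\leq 3$ or $\tC$ is hyperelliptic. This equality occurs for every value $E(U)\geq 1$ over every $\kk$, and for every genus over $\C$. Equality holds in Theorem \ref{thmB} ii) for smooth quintics and sextics.
\end{cor}

We do not know whether the coefficient $1/3$ in ii) is optimal for large $g$, and we do not treat reducible curves.

The proof has three ingredients. The first bounds $\nu(C)$ by following a rank two bundle along a resolution of $C$. It is close in spirit to the formulas for the minimal Tjurina number of a complex branch in \cite{AABM, GH}. The second is Clifford's theorem on $\tC$. For $g=0$ it amounts to the B\'ezout inequality of \cite{FLMN}, written in terms of multiplicities as in \cite{BN}. The third, which links the other two, is an arithmetic property of the multiplicities of a plane curve singularity, see Lemma \ref{lemB}.

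\section{Some facts about the freeness defect}

Let $\T$ be the kernel of the map $T_{\PP^2}\to\OO_C(d)$, $\theta\mapsto\theta(f)$. It is reflexive, hence a rank two bundle, and we set $\W=\T^\vee=\T(d-3)$. The cokernel of this map has length $\tau(C)$, so $c_1(\W)=d-3$ and $c_2(\W)=d^2-3d+3-\tau(C)$. We write $\Delta=4c_2-c_1^2$ for the discriminant of a rank two bundle, which is invariant under twists. Thus
\begin{equation}\label{disc}
\Delta(\W)=3(d-1)^2-4\tau(C).
\end{equation}
Put $r=mdr(f)$. If $2r<d$, set $s=d-1-2r$. Otherwise let $s\in\{0,1\}$ have the parity of $d-1$. Over $\C$ the next formula is due to Dimca \cite{Drcc}, see also \cite[\S 2]{Zh}. We give a proof valid for all $p$.

\begin{prop}\label{propNu}
One has $4\nu(C)=\Delta(\W)+s^2$. If $2r>d$, then $\nu(C)\geq 2$.
\end{prop}

\begin{proof}
Let $h(j)=h^1(\W(-j))$. Serre duality gives $h(j)=h(d-j)$. A derivation of minimal degree gives an exact sequence
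\begin{equation}\label{bour}
0\to\OO(d-2-r)\to\W\to\I_Z(r-1)\to 0
\end{equation}
with $Z$ finite, of length $\ell(Z)$. For $j\leq d-r$ we get $h(j)=h^1(\I_Z(r-1-j))$. In this range $h$ is non-decreasing, and it equals $\ell(Z)$ when $j\geq r$. So if $2r\leq d$, the maximum of $h$ is $h(\lfloor d/2\rfloor)=\ell(Z)=(\Delta(\W)+s^2)/4$.

Let $2r>d$, and set $a=(d-3+s)/2$, $b=(d-3-s)/2$. For $d-r-1\leq j\leq r+1$ the groups $H^0$ and $H^2$ of $\W(-j)$ vanish, so
$$h(j)=c_2(\W)-ab-\chi(\OO(a-j))-\chi(\OO(b-j)).$$
This is concave in $j$. Hence the maximum of $h$ is again attained at $\lfloor d/2\rfloor=a+1$, and it equals $c_2(\W)-ab=(\Delta(\W)+s^2)/4$. It is at least $2$, because $h(b)\geq 0$.

Finally, $D(f)$ is the syzygy module of $f,f_x,f_y,f_z$, so $N(f)_{j+d}=H^1(\widetilde{D(f)}(j+1))$. The Euler sequence $0\to\OO\to\widetilde{D(f)}(1)\to\T\to 0$ embeds this space in $H^1(\T(j))$, with equality for $j\geq -2$. As $d-3-\lfloor d/2\rfloor\geq -2$, we get $\nu(C)=\max h$.
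\end{proof}

\begin{lem}\label{lemBl}
Let $\sigma:Y'\to Y$ be the blow-up of a point of a smooth projective surface, with exceptional curve $E$. Let $F'$ be a rank two bundle on $Y'$ and $F=(\sigma_*F')^{\vee\vee}$.
\begin{itemize}
\item[i)] $\Delta(F)\leq\Delta(F')-\epsilon$, where $\epsilon\in\{0,1\}$ is the parity of $c_1(F')\cdot E$.
\item[ii)] If $0\to\OO(M')\to F'\to\I_{Z'}(B')\to 0$ is exact, with $Z'$ finite and $v=(M'-B')\cdot E\geq 0$, then $\Delta(F)\leq\Delta(F')-v^2$.
\end{itemize}
\end{lem}

\begin{proof}
Twisting $F'$ by a multiple of $E$ does not change $F$. In i) we may thus assume $c_1(F')=\sigma^*c_1(F)+\epsilon E$. Then Riemann--Roch gives $\chi(F)-\chi(F')=c_2(F')-c_2(F)$. The left side is the sum of the lengths of $F/\sigma_*F'$ and $R^1\sigma_*F'$, so $c_2(F)\leq c_2(F')$ and i) follows.

In ii) we may assume $B'=\sigma^*B$ and $M'=\sigma^*M-vE$. On $Y$ there is an induced sequence $0\to\OO(M)\to F\to\I_Z(B)\to 0$. Since $R^1\sigma_*\OO(M')=0$, the subsheaf $\sigma_*F'$ of $F$ maps onto $(\sigma_*\I_{Z'})(B)$. Hence $\sigma_*\I_{Z'}\subset\I_Z$ and $\ell(Z)\leq\ell(Z')$. It remains to note that $\Delta(F)=4\ell(Z)-(M-B)^2$ and $\Delta(F')=4\ell(Z')-(M-B)^2+v^2$.
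\end{proof}

\section{The proofs}

Let $\pi:X\to\PP^2$ be the minimal sequence of blow-ups such that $D=\pi^{-1}(C)_{\rm red}$ has simple normal crossings. Write $D=\tC+G$, with $G$ exceptional. Let $q_i$ be the centers, $e_i$ the multiplicity at $q_i$ of the strict transform of $C$, and $E_i$ the total transform of the exceptional curve of $q_i$. Set $\alpha_i=-1$, $0$ or $1$ according as $q_i$ lies on $0$, $1$ or $2$ exceptional curves. In the last two cases $q_i$ is called a {\it free}, respectively a {\it satellite}, point. If $H$ is the class of a line and $K=K_X$, then
$$\tC=dH-\sum e_iE_i,\quad G=-\sum\alpha_iE_i,\quad K+D=(d-3)H-\sum \xi_iE_i,$$
where $\xi_i=e_i-1+\alpha_i$. Let $\epsilon_i\in\{0,1\}$ be the parity of $\xi_i$. Congruences are modulo $2$ unless stated otherwise, and $|w|^2=\sum w_i^2$. By adjunction,
\begin{equation}\label{adj}
(K+D)\cdot\tC=2g-2+\sum_q n_q,\qquad (K+D)\cdot G=\sum_q(n_q-2).
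\end{equation}
It follows that
\begin{equation}\label{square}
(K+D)^2-(K+\tC)^2=|\alpha|^2+2\sum_q(n_q-2).
\end{equation}
For an even integer $T$ we define
$$\kappa(T)=\min\Big\{|w|^2+4|u|\ :\ w_i,u\in\mathbb Z,\ w_i\equiv e_i-1,\ \sum w_ie_i+2u=T\Big\}.$$
Note that each product $w_ie_i$ is even. We define $\kappa_q(T)$ in the same way, using only the centers over the singular point $q$. These functions are even, and $\kappa(\sum T_q)\leq\sum\kappa_q(T_q)$.

\subsection{Proof of Theorem \ref{thmB}}

We have to show that $\nu(C)\leq E(U)-\gamma$ in each of the following cases, where $g'$ is an auxiliary integer.
\begin{itemize}
\item[(a)] $\gamma=0$ and $g'=g$.
\item[(b)] $g\geq 4$, $\gamma=\Cliff(\tC)$ and $g'=g-\gamma-2$.
\item[(c)] $g\geq 4$, $\tC$ is not hyperelliptic, $\gamma=\lfloor(g-2)/3\rfloor$ and $g'=g-3\gamma-2$.
\end{itemize}
In all three cases $g'\geq 0$ and $g'\equiv g-\gamma$. We first bound $\nu(C)$, and then estimate $\kappa$ from below and from above.

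\begin{prop}\label{propA}
There are integers $v_i\geq 0$, with $v_i\equiv \xi_i$, such that
$$4(E(U)-\nu(C))\geq(K+D)^2-s^2+|v|^2,$$
and such that $sd\leq 2+\sum v_ie_i-\sum n_q$ if $s\geq 2$.
\end{prop}

\begin{proof}
Let $\V=\Omega^1_X(\log D)$. Then $c_1(\V)=K+D$ and $(\pi_*\V)^{\vee\vee}=\W$. The number of components of $D$ is the Picard number of $X$, which is $-\chi(\Omega^1_X)$. So the residue sequence gives $\chi(\V)=-g$, and Riemann--Roch and \eqref{adj} give $c_2(\V)=E(U)$. By Proposition \ref{propNu}, the first claim is therefore equivalent to $\Delta(\W)\leq\Delta(\V)-|v|^2$. If $s\leq 1$, we take $v_i=\epsilon_i$ and apply Lemma \ref{lemBl} i) to each blow-up.

Let $s\geq 2$, so that $s=d-1-2r$. The line bundle in \eqref{bour} determines a saturated line subsheaf $\OO(M)\subset\V$. Put $B=K+D-M$, so that $(M-B)\cdot H=s$, and set $v_i=\max\{\epsilon_i,(M-B)\cdot E_i\}$. The first claim follows again from Lemma \ref{lemBl}. The residue map $\OO(M)|_{\tC}\to\OO_{\tC}$ is nonzero, since otherwise $\OO(d-2-r)$ would embed in $\Omega^1_{\PP^2}$, although $d-2-r\geq 0$. Hence $M\cdot\tC\leq 0$, and
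$$sd-\sum v_ie_i\leq(M-B)\cdot\tC\leq-(K+D)\cdot\tC\leq 2-\sum n_q.\qedhere$$
\end{proof}

\begin{prop}\label{propB}
Let $T=sd-2\eta$, where $|\eta|\leq g'$ and $\eta\equiv g'$. Then
$$\kappa(T)\geq 4\gamma+4+s^2-(K+\tC)^2.$$
\end{prop}

\begin{proof}
Choose $w,u$ realizing $\kappa(T)$. By parity, there are divisor classes $L,L'$ with
$$L+L'=K+\tC,\qquad L-L'=sH-\sum w_iE_i.$$
By Riemann--Roch, their Euler characteristics $\chi,\chi'$ satisfy
$$\chi+\chi'=g+1-L\cdot L',\qquad\chi-\chi'=\eta+u.$$
Since $4L\cdot L'=(K+\tC)^2-s^2+|w|^2$, our claim says that $\chi+\chi'\leq g-\gamma+|u|$. Suppose that this fails. The two sides have the same parity, so
\begin{equation}\label{big}
\chi+\chi'\geq g-\gamma+|u|+2,\qquad 2\min(\chi,\chi')\geq g-\gamma+2-g'.
\end{equation}
Thus $\chi,\chi'\geq 1$ in case (a), and $\chi,\chi'\geq 2$ in cases (b) and (c).

The degrees $L\cdot H$ and $L'\cdot H$ lie between $-1$ and $d-2$. Hence $H^2(L)=H^2(L')=0$, and no nonzero section of $L$ or $L'$ vanishes on $\tC$. As $L+L'$ restricts to the canonical class of $\tC$, we get
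$$h^0(L|_{\tC})\geq h^0(L)\geq\chi,\qquad h^1(L|_{\tC})\geq h^0(L')\geq\chi'.$$
In case (a), \eqref{big} contradicts Clifford's inequality $h^0+h^1\leq g+1$, valid when $h^0,h^1\geq 1$. In case (b) it contradicts the definition of the Clifford index.

In case (c), let $\mathbb F\subset\kk(X)$ be the field generated by the ratios of two sections of $L$ and the ratios of two sections of $L'$. Suppose that $\mathbb F$ has transcendence degree $1$. Then $\mathbb F=\kk(t)$ by L\"uroth's theorem. A nonconstant ratio stays nonconstant on $\tC$, so restriction embeds $\mathbb F$ in $\kk(\tC)$, and $t$ has degree at least $3$ on $\tC$. Therefore $L\cdot\tC\geq 3(\chi-1)$ and $L'\cdot\tC\geq 3(\chi'-1)$. Adding, we get $2g-2\geq 3(g-\gamma)\geq 2g+2$, which is absurd.

So two of these ratios are algebraically independent. Take the monomial valuation sending them to the standard basis of $\mathbb Z^2$, ordered lexicographically, and extend it to $\kk(X)$. Its residue field is $\kk$. Hence the values of the nonzero sections of $L$ and $L'$ form sets $\Lambda,\Lambda'\subset\mathbb Q^2$ with $h^0(L)$ and $h^0(L')$ elements. The set $\Lambda+\Lambda'$ is not contained in a line, and has at most $h^0(K+\tC)=g$ elements. For finite planar sets whose sum is not contained in a line, Ruzsa's inequality \cite{Ru} states that
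$$|\Lambda+\Lambda'|\geq|\Lambda|+|\Lambda'|+\min(|\Lambda|,|\Lambda'|)-3.$$
By \eqref{big} this gives $g\geq(g-\gamma+2)+(\gamma+2)-3$, again a contradiction.
\end{proof}

For the next three lemmas we fix a singular point $q$, and all indices refer to the centers $q_1=q,q_2,\ldots,q_N$ over it. Let $m=e_1$ and $m'=\max_{i\geq 2}e_i$, with $m'=0$ if $N=1$. We order the blow-ups so that $e_2=m'$ if $N\geq 2$, and set
$$R_q=\max(2m,3m').$$
After $k\geq 1$ blow-ups there are $k$ exceptional curves $\Gamma_1,\ldots,\Gamma_k$. Let $I_l$ be the intersection number of $\Gamma_l$ with the strict transform of $C$ at this stage $k$. At stage $k+1$ one has $I_{k+1}=e_{k+1}$, while $I_l$ drops by $e_{k+1}$ if $q_{k+1}\in\Gamma_l$ and is unchanged otherwise. So the sum $\lambda_k$ of the $I_l$ at stage $k$ satisfies
\begin{equation}\label{lambda}
\lambda_k=-\sum_{i\leq k}\alpha_ie_i\geq e_k,\qquad\lambda_N=n_q.
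\end{equation}
For $J\subset\{1,\ldots,k\}$, put $I_J=\sum_{l\in J}I_l$. Let $o(J)$ be the number of odd entries in the list formed by $I_J$ and the $I_l$ with $l\notin J$.

\begin{lem}\label{lemA}
Fix a stage $k\geq 1$, a subset $J$, and an even integer $T$ with $|T|\leq I_J$. Then $T=\sum_{i>k}w_ie_i+2u$ for some integers $w_i\equiv e_i-1$ and $u$ with
$$\sum_{i>k}w_i^2+4|u|\leq\sum_{i>k}(\epsilon_i+\alpha_i^2)+2n_q-2o(J).$$
\end{lem}

\begin{proof}
We use descending induction on $k$, and may assume $T\geq 0$. For $k=N$ take $u=T/2$, and note that $T\leq n_q-o(J)$.

Let $k<N$, $e=e_{k+1}$ and $\beta=\epsilon_{k+1}+\alpha_{k+1}^2$. Thus $\beta=1$ if $e$ is even, and $\beta=2\alpha_{k+1}$ if $e$ is odd. It is enough to find an integer $w\equiv e-1$ and a subset $J'$ at stage $k+1$ such that
$$|T-we|\leq I_{J'},\qquad w^2+2o(J)\leq\beta+2o(J').$$
Let $n\leq 2$ be the number of $l\in J$ with $q_{k+1}\in\Gamma_l$, and let $J^+=J\cup\{k+1\}$. Below, $I_J$ refers to stage $k$. We have $I_J\geq ne$ and $I_{J^+}=I_J+(1-n)e$.

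If $e$ is even, take $w=1$ and $J'=J^+$. Then $I_{J'}\geq\max(e,I_J-e)$, and no parity changes.

If $e$ is odd and $n\leq 1$, take $w=0$, with $J'=J$ for $n=0$ and $J'=J^+$ for $n=1$. Then $I_{J'}=I_J$. For $n=0$ the list gains the odd entry $e$, and $1+\alpha_{k+1}$ entries change parity. For $n=1$, exactly $\alpha_{k+1}$ entries change parity. In both cases $o(J')\geq o(J)-\alpha_{k+1}$.

Finally let $e$ be odd and $n=2$, so that $\beta=2$. If $T\leq I_J-e$, take $w=0$ and $J'=J^+$, and note that only one entry changes parity. Otherwise take $w=2$, so that $-e<T-2e\leq I_J-2e$. Choose $J'=J$ if $T\geq 2e$, and $J'=\{k+1\}$ if not. The list gains the odd entry $e$, and $I_J$ is replaced by one or several entries with sum $I_J-2e$. Hence $o(J')\geq o(J)+1$, as required.
\end{proof}

\begin{lem}\label{lemB}
Let $v_i\geq 0$ be integers with $v_i\equiv \xi_i$, and set
$$P_q=\sum v_ie_i,\qquad A_q=\sum(v_i^2+\alpha_i^2)+2n_q.$$
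There is an even integer $t_q\geq\max(0,P_q-n_q)$ such that $\kappa_q(t_q)\leq A_q-4$, and such that $\kappa_q(T)\leq A_q$ for all even $T$ with $|T|\leq\max(t_q,R_q)$.
\end{lem}

\begin{proof}
Call an interval {\it covered} if $\kappa_q\leq A_q$ at its even integers. Suppose that integers $w_i\equiv e_i-1$, for $i\leq k$, and a subset $J$ at stage $k$ satisfy
\begin{equation}\label{prefix}
\sum_{i\leq k}w_i^2\leq\sum_{i\leq k}(v_i^2+\alpha_i^2)+2o(J).
\end{equation}
Since $\epsilon_i\leq v_i^2$, Lemma \ref{lemA} shows that the closed interval with center $\sum_{i\leq k}w_ie_i$ and radius $I_J$ is covered.

{\it Step 1: the interval $[0,R_q]$ is covered.} Take $k=1$ and $J=\{1\}$. If $m$ is odd, then $v_1\geq 1$ and $o(J)=1$, so $w_1=0$ and $w_1=2$ satisfy \eqref{prefix} and cover $[0,3m]$. If $m$ is even, $w_1=1$ covers $[0,2m]$. If moreover $3m'>2m$, we take $k=2$. For $m'$ even we have $v_2\geq 1$, and $w=(1,1)$, $J=\{1,2\}$ cover $[m',2m+m']$. For $m'$ odd we take $w=(1,2)$ and $J=\{2\}$. Then $o(J)=2$, and we cover $[m+m',m+3m']$. Both intervals contain $[2m,3m']$.

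{\it Step 2: the interval $[0,P_q]$ is covered.} Let $0<T\leq P_q$. Choose $k$ with $\sum_{i<k}v_ie_i<T\leq\sum_{i\leq k}v_ie_i$. Let $\zeta\equiv v_k$ be the least integer with $T\leq P'$, where $P'=\sum_{i<k}v_ie_i+\zeta e_k$. Then $1\leq\zeta\leq v_k$ and $P'-2e_k<T$. The vectors
$$v'=(v_1,\ldots,v_{k-1},\zeta),\qquad v''=(v_1,\ldots,v_{k-1},\zeta-2)$$
have squared norm at most $\sum_{i\leq k}v_i^2$. Take $J=\{1,\ldots,k\}$ and put $h=\sum_{i\leq k}v_i'\alpha_i$. As $v'_i\equiv e_i$ whenever $\alpha_i\neq 0$, we have $h\equiv\lambda_k\equiv o(J)$.

If $h\leq 1$, then $h\leq o(J)$. So $w_i=v_i'+\alpha_i$ satisfies \eqref{prefix}, and covers $[P'-2\lambda_k,P']$. If $h\geq 2$, then $\sum_{i\leq k}v_i''\alpha_i\geq 0$. So $w_i=v_i''-\alpha_i$ satisfies \eqref{prefix}, and covers $[P'-2e_k,P'-2e_k+2\lambda_k]$. By \eqref{lambda}, both intervals contain $T$.

{\it Step 3: the choice of $t_q$.} Now let $h=\sum_{i\leq N}v_i\alpha_i$, so that $h\equiv n_q$. Take $w=v+\alpha$ if $h\leq 0$, and $w=v-\alpha$ if $h>0$. Since $n_q+|h|$ is even and positive,
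$$|w|^2=A_q-2(n_q+|h|)\leq A_q-4.$$
Set $t_q=|\sum w_ie_i|$. If $h\leq 0$, then $t_q=|P_q-n_q|\leq\max(P_q,m)$, and Steps 1 and 2 conclude. If $h>0$, then $t_q=P_q+n_q$. The remaining interval $[P_q,t_q]$ is covered by applying \eqref{prefix} to this $w$, with $k=N$ and $J=\{1,\ldots,N\}$.
\end{proof}

The last lemma is a variant of Noether's inequality on multiplicities.

\begin{lem}\label{lemC}
Set $\Sigma_q=\sum \xi_i+n_q$. Then $3\sum e_i(e_i-1)\leq R_q\Sigma_q$.
\end{lem}

\begin{proof}
Let $y_1$ be the sum of $e_j-1$ over the free points on $\Gamma_1$, and $y_2$ the same sum over the other free points. Then $y_1\leq m-1$. By \eqref{lambda} the multiplicities of the satellite points add up to $m-n_q$. Hence $\Sigma_q=2(m-1)+y_1+y_2$.

Consider a crossing of two exceptional curves, where the strict transform of $C$ has local intersection numbers $I,I'$ with them. The sum of the $e_i^2$ over the centers reached from this crossing by blowing up crossings only, the crossing itself included, is at most $II'$. Indeed, if the crossing is a center of multiplicity $e$, then by induction this sum is at most $e^2+(I-e)e+(I'-e)e\leq II'$.

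Group each free point $q_j\in\Gamma_l$ with the satellite points reached in this way from $\Gamma_l\cap\Gamma_j$. These groups partition $\{q_2,\ldots,q_N\}$. In the group of $q_j$ we have $\sum e_i^2\leq e_j^2+(e_l-e_j)e_j=e_le_j$. All its multiplicities are at most $e_j$, so $\sum e_i(e_i-1)\leq e_l(e_j-1)$ in this group. Summing, we get
$$\sum_{i=1}^N e_i(e_i-1)\leq m(m-1+y_1)+m'y_2\leq\frac{2m}{3}\big(2(m-1)+y_1\big)+m'y_2.\qedhere$$
\end{proof}

We return to the whole curve, with the integers $v_i$ of Proposition \ref{propA}.

\begin{prop}\label{propC}
Let $T\geq 0$ be even. Assume that $T\leq 2$, or $T\leq 2+\sum v_ie_i-\sum n_q$, or $T\leq R_q$ for some singular point $q$. Then
$$\kappa(T)\leq|v|^2+(K+D)^2-(K+\tC)^2+4.$$
\end{prop}

\begin{proof}
By \eqref{square}, the right side equals $4+\sum_q(A_q-4)$. Let $t=\sum t_q$. Lemma \ref{lemB} gives $\kappa(t)\leq\sum(A_q-4)$. This proves the claim for $T=t$, and for $T=t+2$ after adding $1$ to $u$.

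If $T<t$, change the signs in the sum $\sum t_q$ one at a time. We find a point $q$ such that $T=T_q+\sum_{q'\neq q}\pm t_{q'}$ with $|T_q|\leq t_q$. If $t<T\leq R_q$, write $T=T_q+\sum_{q'\neq q}t_{q'}$, so that $0\leq T_q\leq R_q$. In both cases Lemma \ref{lemB} gives the claim. Since $t\geq\max(0,\sum v_ie_i-\sum n_q)$, there are no other cases.
\end{proof}

We can now finish the proof of Theorem \ref{thmB}. Suppose that $\nu(C)>E(U)-\gamma$. By Proposition \ref{propA},
\begin{equation}\label{bad}
(K+D)^2-s^2+|v|^2\leq 4\gamma-4.
\end{equation}
Set $T=sd-2g'$ if this even number is non-negative. Otherwise let $T\in\{0,2\}$ be congruent to it modulo $4$. Proposition \ref{propB} applies to $T$. In view of \eqref{bad}, none of the hypotheses of Proposition \ref{propC} can hold. Thus $T=sd-2g'>2$, and the last claim of Proposition \ref{propA} excludes $s\geq 2$. We conclude that $s=1$, that $d\geq 4$ is even, and that $R_q\leq d-1-2g'$ for all $q$.

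By \eqref{adj},
$$(K+D)^2=-3(d-3)+\sum \xi_i+2g-2+2\sum(n_q-1).$$
If $n_q\geq 2$, then $n_q\leq 2(n_q-1)$. If $n_q=1$, then some $v_i$ over $q$ is nonzero, because the number $h$ in Step 3 of Lemma \ref{lemB} is odd. So \eqref{bad} gives
$$\sum_q\Sigma_q\leq\sum \xi_i+|v|^2+2\sum(n_q-1)\leq 3(d-2)-\omega,$$
where $\omega=4+2g-4\gamma$. The genus formula and Lemma \ref{lemC} yield
$$3(d-1)(d-2)-6g\leq\rho\,\big(3(d-2)-\omega\big)$$
for any $\rho\geq d-1-2g'$. Taking $\rho=d-1-2g'>0$ and $\rho=d-1$, we obtain
\begin{equation}\label{end}
\omega(d-1-2g')+6g'(d-2)\leq 6g,\qquad\omega(d-1)\leq 6g.
\end{equation}

In case (a) the first inequality fails, since $g'=g$ and $\omega>0$. In case (b) we have $d\geq 6$, and $\gamma\leq(g-1)/2$ gives $\omega\geq 6$ and $2g'\geq g-3$. The left side of the first inequality is then at least $30+12g'>6g$. In case (c) we have $3\omega\geq 2g+20$, so the second inequality gives $10(d-1)\leq(10-d)g$. As $2g\leq(d-1)(d-2)$, this forces $(10-d)(d-2)\geq 20$, which is impossible. This proves Theorem \ref{thmB}.

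\subsection{Proof of Theorem \ref{thmA}}

Here $E(U)=1$, so $\nu(C)\leq 1$ by Theorem \ref{thmB}. Proposition \ref{propNu} then gives $2r\leq d$, and hence $s^2=(d-1-2r)^2$. The formula for $\tau(C)$ follows from the same proposition and \eqref{disc}.

\subsection{Proof of Corollary \ref{corA}}

The first claim follows from Theorem \ref{thmB} ii). For the others it is enough to bound $\nu(C)$ from below.

Given $n\geq 1$, choose distinct $a_1,\ldots,a_n\in\kk$ and positive integers $m_i$, nonzero in $\kk$, with $d=1+\sum m_i>2n$. The curve
$$C:\ x^d+z\prod_{i=1}^n(y-a_ix)^{m_i}=0$$
is rational. Its only singular point $(0:0:1)$ has $n$ branches, so $E(U)=n$. In the chart $x=1$, the vector field
$$\prod_i(y-a_i)\,\partial_y-z\sum_im_i\prod_{l\neq i}(y-a_l)\,\partial_z$$
kills the equation of $C$. It vanishes exactly at the $n$ points $(a_i,0)$, which are not on $C$. Hence it defines a section of $\T(j-1)$, for some $j$ with $r\leq j\leq n$, whose zero scheme is finite of length at least $n$. Therefore
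$$4n\leq\Delta(\W)+(d-1-2j)^2\leq\Delta(\W)+s^2=4\nu(C).$$

For smooth curves of degrees $3$, $5$ and $6$, Proposition \ref{propNu} and \eqref{disc} give $\nu(C)\geq 3$, $12$ and $19$, while $E(U)=3$, $13$ and $21$. This settles the case $g=1$ and the last claim.

Finally let $\kk=\C$ and $g=n-1\geq 2$. Let $C$ be the closure of $(y+x^n)^2=\varphi(x)$, where $\varphi$ is square-free of degree $2n-1$. This curve has degree $2n$ and genus $g$. Its only singularity is a branch at infinity, with Milnor number $\mu=4(n-1)^2$. The semigroup of this branch has the form $\langle 2a,2b,2ab+l\rangle$, with $a=n-1$, $b=n$ and $l$ odd. By Luengo and Pfister \cite{LP}, such a branch has $\tau=\mu-(a-1)(b-1)$. Hence $4\nu(C)\geq\Delta(\W)=8n-5$, that is, $\nu(C)\geq 2n-1=E(U)$.

\begin{thebibliography}{00}

\bibitem{AABM} M. Alberich-Carrami\~nana, P. Almir\'on, G. Blanco, A. Melle-Hern\'andez, The minimal Tjurina number of irreducible germs of plane curve singularities, Indiana Univ. Math. J. 70 (2021), 1211--1220.

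\bibitem{BN} J. Bodn\'ar, A. N\'emethi, Lattice cohomology and rational cuspidal curves, Math. Res. Lett. 23 (2016), 339--375.

\bibitem{Drcc} A. Dimca, On rational cuspidal plane curves, and the local cohomology of Jacobian rings, arXiv:1707.05258.

\bibitem{DStRIMS} A. Dimca, G. Sticlaru, Free and nearly free curves vs. rational cuspidal plane curves, Publ. RIMS Kyoto Univ. 54 (2018), 163--179.

\bibitem{DSt} A. Dimca, G. Sticlaru, On the freeness of rational cuspidal plane curves, arXiv:1802.06688.

\bibitem{FLMN} J. Fern\'andez de Bobadilla, I. Luengo, A. Melle-Hern\'andez, A. N\'emethi, On rational cuspidal projective plane curves, Proc. London Math. Soc. 92 (2006), 99--138.

\bibitem{GH} Y. Genzmer, M. E. Hernandes, On the Saito basis and the Tjurina number for plane branches, Trans. Amer. Math. Soc. 373 (2020), 3693--3707.

\bibitem{KL} S. L. Kleiman, D. Laksov, On the existence of special divisors, Amer. J. Math. 94 (1972), 431--436.

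\bibitem{KP} M. Koras, K. Palka, Complex planar curves homeomorphic to a line have at most four singular points, J. Math. Pures Appl. 158 (2022), 144--182.

\bibitem{LP} I. Luengo, G. Pfister, Normal forms and moduli spaces of curve singularities with semigroup $\langle 2p,2q,2pq+d\rangle$, Compositio Math. 76 (1990), 247--264.

\bibitem{Ru} I. Z. Ruzsa, Sum of sets in several dimensions, Combinatorica 14 (1994), 485--490.

\bibitem{Wa} U. Walther, The Jacobian module, the Milnor fiber, and the $D$-module generated by $f^s$, Invent. Math. 207 (2017), 1239--1287.

\bibitem{Zh} X. Zhang, On free and nearly free conjecture of rational unibranched projective plane curves, arXiv:2609.24810.

\end{thebibliography}
\end{document}
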